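\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pib}{\overline{\pi}}
\newcommand{\uinf}{\underline{u}}
\newcommand{\usup}{\overline{u}}

\title{A short proof of the threshold theorem\\
for the McKean--Vlasov SIS household epidemic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Forien and Pardoux on the large
time behaviour of an SIS epidemic in an infinite population of households: the
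infection dies out if $R_\ast\le1$, and if $R_\ast>1$ every non-trivial solution
converges to the same endemic law. Because the epidemic inside a household is
self-dual, the proportion of infectious individuals solves a closed scalar
integral equation. The theorem follows from this equation by Fatou's lemma. We
also give short proofs of existence, uniqueness and propagation of chaos. The
household size is only required to have a finite mean, instead of a finite second
moment.
\end{abstract}

\section{Introduction}

This paper is concerned with the large time behaviour of the SIS household
epidemic. In an SIS epidemic, an individual is either susceptible (S) or
infectious (I), and recovery gives no immunity. In a household model, the
population is split into small groups, and an infectious individual makes local
contacts inside its group as well as global contacts with the population at large.
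When there are many households, each of them feels the others only through the
overall proportion of infectious individuals, which we call the prevalence.

The threshold parameter $R_\ast$ and the deterministic limit of the SIS household
model go back to Ball \cite{Ball}. Neal \cite{Neal06} studied the endemic
equilibrium and convergence to it, allowing general infectious periods; see also
Ball, Britton and Neal \cite{BBN}. Global stability results for related
metapopulation models are due to Barbour and Pugliese \cite{BP} and to Arrigoni and
Pugliese \cite{AP}. Forien and Pardoux \cite{FP} allowed unbounded household sizes
with a finite second moment. They described a typical household by a
McKean--Vlasov equation driven by Poisson processes, proved that this equation is
well posed and is the limit of the finite model, and showed that $R_\ast$ decides
between extinction and convergence to a unique endemic law. This last result is the
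main one that we reprove.

The proof in \cite{FP} studies a household exposed to a prescribed prevalence.
Couplings show that its equilibrium mean is an increasing and strictly concave
function of that prevalence, and two explicit computations identify the slope at
zero. It then remains to show that the infection persists when $R_\ast>1$. For
this, \cite{FP} returns to the finite model, bounds it from below by a non-Markov
branching process, and combines the growth rate of that process with propagation of
chaos.

Our strategy is to replace all these steps by one identity. Let $I$ be the epidemic
in an isolated household of size-biased size $\nu$, started by one individual. We
show that the prevalence $u$ satisfies
\begin{equation}\label{intro}
u(t)=1-\E^+\Big[h_0(\nu,I(t))\exp\Big(-\lambda_G\int_0^tI(s)\,u(t-s)\,ds\Big)\Big],
\end{equation}
where $h_0\in[0,1]$ encodes the initial condition and equals $1$ once $I$ has died
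out. Letting $t\to\infty$ compares the upper and lower limits of $u$ with the roots
of $z=1-\E^+[e^{-zA}]$, where $A=\lambda_G\int_0^\infty I(s)\,ds$. Concavity is now
evident, and the slope at zero is $\E^+[A]$, which is the definition of $R_\ast$.
Persistence follows by reading \eqref{intro} at times when $u$ reaches a record low.

The tools are classical. The identity comes from the self-duality of the contact
process (Harris \cite{Harris}). We write it with the hypergeometric duality
function of population genetics (see M\"ohle \cite{Mohle}) and a Feynman--Kac term
(see \cite[Section 4.4]{EK}). The equilibrium form of the idea is known: Neal
\cite{Neal08} showed, for an SIS epidemic on a circle with global contacts, that
the endemic level and the probability of a major outbreak solve the same equation,
and Wilkinson and Sharkey \cite{WS} relate these two quantities on networks by
duality. Hutzenthaler and Wakolbinger \cite{HW} use self-duality to prove
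convergence to equilibrium for logistic branching populations. Passing to upper and
lower limits is a standard method in population dynamics \cite{ST}, and our proof
of propagation of chaos is the coupling of Sznitman \cite{Sz}, in a form for jump
processes (compare Graham \cite{Graham}). Our contribution is the use of the
time-dependent equation \eqref{intro} to obtain the whole threshold theorem,
including persistence. No result of these papers is needed in the proofs.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:results} states the
three theorems of \cite{FP} under a first moment assumption. The duality is proved
in Section~\ref{sec:forced}. Sections~\ref{sec:existence}, \ref{sec:chaos} and
\ref{sec:large} treat existence and uniqueness, propagation of chaos, and large
time behaviour. The proof of the threshold theorem consists of
Sections~\ref{sec:forced} and~\ref{sec:large}.

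\section{Definition of the model}\label{sec:model}

Fix a local contact rate $\lambda_L>0$, a global contact rate $\lambda_G>0$ and a
recovery rate $\gamma>0$. A household of size $n$ with $k$ infectious members is
represented by a point of $\X=\{(n,k)\in\mathbb{Z}^2:\ n\ge1,\ 0\le k\le n\}$.
Household sizes have law $\pi$, and we assume throughout that
\[
\pib=\sum_{n\ge1}n\pi(n)<\infty .
\]
The size-biased law is $\pi^+(n)=n\pi(n)/\pib$. Only sizes with $\pi(n)>0$ are
considered. Put $\beta_1=0$ and $\beta_n=\lambda_L/(n-1)$ for $n\ge2$. When the
prevalence is $x\in[0,1]$, a household in state $(n,k)$ has recoveries at rate
$\gamma k$ and infections at rate
\[
b_n(k,x)=(n-k)(\beta_nk+\lambda_Gx).
\]
Note that $b_n(k,0)\le\lambda_Lk$, and that the total jump rate is at most $cn$,
where $c=\lambda_L+\lambda_G+\gamma$.

\begin{definition}[The model with $N$ households]
Let $(\nu_i,X_i(0))$, $i\ge1$, be i.i.d.\ in $\X$, with $\nu_i$ of law $\pi$. Let
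$P_{inf,i}$, $P_{rec,i}$, $i\ge1$, be standard Poisson processes, independent of
each other and of the initial data. For $1\le i\le N$,
\begin{equation}\label{Nsde}
X_i^N(t)=X_i(0)+P_{inf,i}\Big(\int_0^tb_{\nu_i}(X_i^N(s),u^N(s))\,ds\Big)
-P_{rec,i}\Big(\gamma\int_0^tX_i^N(s)\,ds\Big),
\end{equation}
where $u^N(s)=\sum_{i\le N}X_i^N(s)\big/\sum_{i\le N}\nu_i$.
\end{definition}

Replacing $u^N$ by its expected limit gives the McKean--Vlasov equation
\begin{equation}\label{MK}
\begin{gathered}
X(t)=X(0)+P_{inf}\Big(\int_0^tb_\nu(X(s),u(s))\,ds\Big)
-P_{rec}\Big(\gamma\int_0^tX(s)\,ds\Big),\\
u(t)=\E[X(t)]/\pib .
\end{gathered}
\end{equation}
Here $(\nu,X(0))$, $P_{inf}$, $P_{rec}$ are distributed as their counterparts of
index $1$. Its solution is called the non-linear Markov process. These are the
equations of \cite{FP}, written in terms of the prevalence.

\section{Main results}\label{sec:results}

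\paragraph{Existence and uniqueness of the non-linear process.}
The Fokker--Planck equation associated with \eqref{MK} is
\begin{equation}\label{FPE}
\begin{gathered}
\mu_{n,k}'=b_n(k-1,u)\,\mu_{n,k-1}-\big(b_n(k,u)+\gamma k\big)\mu_{n,k}
+\gamma(k+1)\,\mu_{n,k+1},\\
u=\frac1{\pib}\sum_{(n,k)\in\X}k\,\mu_{n,k},
\end{gathered}
\end{equation}
where $\mu_{n,-1}=\mu_{n,n+1}=0$.

\begin{theorem}\label{thm:existence}
Let $(\nu,X(0))$ have law $\mu(0)$, with first marginal $\pi$. Then \eqref{MK} has
exactly one solution. The laws $\mu(t)$ of $(\nu,X(t))$ form the only solution of
\eqref{FPE} which starts from $\mu(0)$ and takes its values in the probability
measures on $\X$.
\end{theorem}

\paragraph{Propagation of chaos.}
Write $\mu^\ast$ for the law of $(\nu,X(\cdot))$ on the Skorokhod space
$D([0,\infty),\X)$.

\begin{theorem}\label{thm:chaos}
As $N\to\infty$, the empirical measure
$\mu_N=\frac1N\sum_{i\le N}\delta_{(\nu_i,X_i^N(\cdot))}$ converges weakly to
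$\mu^\ast$, in probability. For each $k\ge1$, the law of
$(\nu_i,X_i^N(\cdot))_{i\le k}$ on $D([0,\infty),\X^k)$ converges weakly to
$(\mu^\ast)^{\otimes k}$.
\end{theorem}

\paragraph{Large time behaviour of the non-linear Markov process.}
Under $\P_{n,j}$, let $\nu=n$ and let $I$ be the epidemic in an isolated household
of size $n$ with $I(0)=j$. Thus $I$ jumps from $k$ to $k+1$ at rate $b_n(k,0)$ and
to $k-1$ at rate $\gamma k$. This finite chain is absorbed at $0$ at an almost
surely finite time $\tau$. Set
\[
\P^+=\sum_{n\ge1}\pi^+(n)\,\P_{n,1},\qquad
A_t=\lambda_G\int_0^tI(s)\,ds,\qquad A=A_\infty .
\]
Then $0<A<\infty$, $\P^+$-almost surely. The basic reproduction number is
\[
R_\ast=\E^+[A]\in(0,\infty].
\]

\begin{theorem}[Threshold theorem]\label{thm:main}
Let $X$ be the solution of \eqref{MK}.
\begin{enumerate}
\item[(i)] If $R_\ast>1$, there is a unique probability measure $\mu_\infty$ on
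$\X$, depending only on $\pi,\lambda_L,\lambda_G,\gamma$, such that $(\nu,X(t))$
converges in distribution to $\mu_\infty$ as $t\to\infty$ whenever
$\P(X(0)\ge1)>0$. Moreover $\mu_\infty\ne\pi\otimes\delta_0$.
\item[(ii)] If $R_\ast\le1$, then $X(t)\to0$ in $L^1$, hence in probability, as
$t\to\infty$.
\end{enumerate}
\end{theorem}

Explicit formulas for $R_\ast$ and $\mu_\infty$ are not needed in the proof. They
are recovered in Remarks~\ref{rem:R} and~\ref{rem:mu}.

\section{The forced process}\label{sec:forced}

As in \cite{FP}, we first prescribe the prevalence. For a measurable function
$u:\R_+\to[0,1]$, the \emph{forced process} $X^u$ is the solution of the first line
of \eqref{MK}, constructed uniquely from one jump to the next. Given $\nu=n$, it is
a Markov chain on $\{0,\dots,n\}$ whose generator at time $t$ is $\LL_{n,u(t)}$,
where
\[
\LL_{n,x}f(k)=b_n(k,x)\,[f(k+1)-f(k)]+\gamma k\,[f(k-1)-f(k)]
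\]
and terms with rate zero are omitted. The generator of $I$ is $\LL_{n,0}$. Put
\[
\Psi u(t)=\E[X^u(t)]/\pib\in[0,1].
\]
Since the jump rate is at most $c\nu$, the function $\Psi u$ is $c$-Lipschitz. The
solutions of \eqref{MK} are exactly the processes $X^u$ with $\Psi u=u$.

\subsection{Self-duality}

For $0\le k,j\le n$, and with the convention $1/r!=0$ for $r<0$, let
\[
D_n(k,j)=\binom{n-k}{j}\Big/\binom nj=\frac{(n-k)!\,(n-j)!}{n!\,(n-k-j)!}.
\]
This is the probability that a uniform sample of $j$ members of a household in
state $(n,k)$ contains no infectious individual. It is symmetric in $k$ and $j$.

\begin{lemma}\label{lem:dual}
For $0\le k,j\le n$ and $x\in[0,1]$,
\[
\LL_{n,x}[D_n(\cdot,j)](k)=\LL_{n,0}[D_n(k,\cdot)](j)-\lambda_G\,x\,j\,D_n(k,j).
\]
\end{lemma}

\begin{proof}
The formula for $D_n$ gives
\begin{align*}
(n-k)\,[D_n(k+1,j)-D_n(k,j)]&=-j\,D_n(k,j),\\
k\,[D_n(k-1,j)-D_n(k,j)]&=kj\,\frac{(n-k)!\,(n-j)!}{n!\,(n-k-j+1)!}.
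\end{align*}
Hence
\[
\LL_{n,x}[D_n(\cdot,j)](k)
=\Big\{\gamma kj\,\frac{(n-k)!\,(n-j)!}{n!\,(n-k-j+1)!}-\beta_nkj\,D_n(k,j)\Big\}
-\lambda_G\,x\,j\,D_n(k,j).
\]
The expression in braces is $\LL_{n,0}[D_n(\cdot,j)](k)$. Both this expression and
$D_n$ are symmetric in $k$ and $j$, so it also equals $\LL_{n,0}[D_n(k,\cdot)](j)$.
\end{proof}

\subsection{An integral formula for the prevalence}

Define $h_t(n,j)=\E[D_n(X^u(t),j)\mid\nu=n]$. The function $h_0$ depends only on
the initial law, takes values in $[0,1]$, and satisfies $h_0(n,0)=1$.

\begin{proposition}\label{prop:FK}
Let $u:\R_+\to[0,1]$ be continuous, and set
\begin{equation}\label{Y}
Y_t=h_0(\nu,I(t))\exp\Big(-\lambda_G\int_0^tI(s)\,u(t-s)\,ds\Big)\in[0,1].
\end{equation}
Then
\begin{equation}\label{FK}
h_t(n,j)=\E_{n,j}[Y_t]\qquad\text{and}\qquad\Psi u(t)=1-\E^+[Y_t].
\end{equation}
\end{proposition}

\begin{proof}
By the forward equation of $X^u$ and Lemma~\ref{lem:dual},
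\[
\partial_th_t(n,j)=\LL_{n,0}[h_t(n,\cdot)](j)-\lambda_G\,u(t)\,j\,h_t(n,j).
\]
This equation says that, under $\P_{n,j}$, the bounded process
\[
h_{t-s}(n,I(s))\exp\Big(-\lambda_G\int_0^sI(r)\,u(t-r)\,dr\Big),\qquad0\le s\le t,
\]
has zero drift in Dynkin's formula. Equating its expectations at $s=0$ and $s=t$
gives the first identity. Since $D_n(k,1)=1-k/n$, we have
$\Psi u(t)=\sum_n\pi^+(n)(1-h_t(n,1))$, which gives the second.
\end{proof}

\begin{remark}
Formula \eqref{FK} has a simple meaning. Trace backwards from time $t$ the
household members who could have passed the infection to a given individual. Their
number evolves as $I$. The individual is susceptible when none of them is hit by a
global infection along the way, and none of those left at time $0$ is infectious.
\end{remark}

\section{Existence and uniqueness of the non-linear Markov process}
\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
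Since $b_n(k,0)\le\lambda_Lk$, we have $\E^+[I(s)]\le e^{\lambda_Ls}$. For
continuous $u,v:\R_+\to[0,1]$, formula \eqref{FK} therefore yields
\[
|\Psi u(t)-\Psi v(t)|\le\lambda_G\int_0^te^{\lambda_Ls}\,|u(t-s)-v(t-s)|\,ds .
\]
So $\Psi$ is a contraction of ratio $1/2$ on $C(\R_+,[0,1])$ for the complete metric
$\sup_te^{-(\lambda_L+2\lambda_G)t}|u(t)-v(t)|$. Every measurable fixed point is
Lipschitz, so $\Psi$ has exactly one fixed point, and \eqref{MK} has exactly one
solution. Its marginal laws solve \eqref{FPE}.

Conversely, let $\mu$ be a probability-valued solution of \eqref{FPE} started from
$\mu(0)$. Summing over $k$ gives $\sum_k\mu_{n,k}(t)=\pi(n)$. The associated
function $u$ thus takes values in $[0,1]$, and it is continuous by dominated
convergence. For each $n$, the vector $(\mu_{n,k})_k$ solves the finite linear
forward equation of $X^u$. Hence $\mu(t)$ is the law of $(\nu,X^u(t))$, and $u$ is
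the fixed point of $\Psi$.
\end{proof}

\section{Propagation of chaos for the SIS household model}\label{sec:chaos}

For $n\ge2$ and $k\ne k'$ in $\{0,\dots,n\}$, we have
$|k(n-k)-k'(n-k')|=|k-k'|\,|n-k-k'|\le(n-1)|k-k'|$. Consequently, for all $n\ge1$,
\begin{equation}\label{Lip}
|b_n(k,x)-b_n(k',x')|\le(\lambda_L+\lambda_G)|k-k'|+\lambda_G\,n\,|x-x'|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
The statement concerns laws only, so we may construct the chain \eqref{Nsde} as
follows. Give each household two independent Poisson random measures on $\R_+^2$
with Lebesgue intensity. An atom $(s,y)$ of the first makes $X_i^N$ jump up if
$y\le b_{\nu_i}(X_i^N(s^-),u^N(s^-))$. An atom of the second makes it jump down if
$y\le\gamma X_i^N(s^-)$. Construct $X_i$ from the same data, with the function $u$
of \eqref{MK} in place of $u^N$. The pairs $(\nu_i,X_i(\cdot))$ are i.i.d.\ with
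law $\mu^\ast$.

Let $K_i(t)$ count the atoms up to time $t$ which move exactly one of $X_i^N$ and
$X_i$. Then $|X_i^N-X_i|\le K_i$, and $\delta_N(t)=\E[K_i(t)]\le c\pib t$ does not
depend on $i\le N$. By \eqref{Lip}, $K_i$ jumps at rate at most
$cK_i+\lambda_G\nu_i|u^N-u|$. Moreover,
\[
|u^N-u|\sum_{i\le N}\nu_i=\Big|\sum_{i\le N}(X_i^N-u\nu_i)\Big|
\le\sum_{i\le N}K_i+\Big|\sum_{i\le N}(X_i-u\nu_i)\Big|.
\]
Averaging over $i$, we obtain
\[
\delta_N(t)\le\int_0^t\big[(c+\lambda_G)\delta_N(s)+\lambda_G\,\varepsilon_N(s)\big]ds,
\qquad
\varepsilon_N(s)=\E\Big|\frac1N\sum_{i\le N}\big(X_i(s)-u(s)\nu_i\big)\Big|.
\]
The variables $X_i(s)-u(s)\nu_i$ are i.i.d., centred, and at most $\nu_i$ in
absolute value. So $\varepsilon_N(s)\le\pib$, and $\varepsilon_N(s)\to0$ by the law
of large numbers in $L^1$. Dominated convergence and Gronwall's lemma give
$\delta_N(t)\to0$ for every $t$.

With probability at least $1-k\delta_N(t)$, the paths $(X_i^N)_{i\le k}$ and
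$(X_i)_{i\le k}$ coincide on $[0,t]$. This proves the second assertion. It also
shows that $(\nu_1,X_1^N)\to(\nu_1,X_1)$ in probability in the Skorokhod space. For
bounded continuous $f$ on that space, it follows that
\[
\E\Big|\mu_N(f)-\frac1N\sum_{i\le N}f(\nu_i,X_i)\Big|
\le\E\big|f(\nu_1,X_1^N)-f(\nu_1,X_1)\big|\longrightarrow0 .
\]
By the law of large numbers, $\mu_N(f)\to\mu^\ast(f)$ in probability, which is the
first assertion.
\end{proof}

\section{Large time behaviour of the non-linear Markov process}\label{sec:large}

In this section $u$ is the prevalence of the solution of \eqref{MK}, so that
$u(t)=1-\E^+[Y_t]$ by Proposition~\ref{prop:FK}.

\subsection{The basic reproduction number $R_\ast$}

Let $F(x)=1-\E^+[e^{-xA}]$ for $x\in[0,1]$. On $(0,1]$, the ratio
\[
\frac{F(x)}x=\E^+\Big[\int_0^Ae^{-xa}\,da\Big]
\]
is continuous and strictly decreasing. It tends to $R_\ast$ as $x\downarrow0$, by
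monotone convergence, and it is less than $1$ at $x=1$. If $R_\ast>1$, let
$z\in(0,1)$ be the point where it equals $1$. If $R_\ast\le1$, let $z=0$. In both
cases,
\begin{equation}\label{sign}
F(x)>x\quad\text{for }0<x<z,\qquad\qquad F(x)<x\quad\text{for }z<x\le1 .
\end{equation}

\begin{remark}\label{rem:R}
Let $T_k$ be the mean time spent by $I$ in state $k$ under $\P_{n,1}$. The chain
jumps once from $1$ to $0$, and for $1\le k<n$ it jumps from $k+1$ to $k$ as often
as from $k$ to $k+1$. Hence $\gamma T_1=1$ and
$\gamma(k+1)T_{k+1}=\beta_n(n-k)\,kT_k$. Summing $kT_k$ gives the formula of
\cite{FP} (see also \cite{Ball,BBN}):
\[
R_\ast=\frac{\lambda_G}\gamma\sum_{n\ge1}\pi^+(n)
\Big(1+\sum_{\ell=1}^{n-1}\prod_{j=1}^\ell\frac{\lambda_L(n-j)}{\gamma(n-1)}\Big).
\]
\end{remark}

\subsection{Convergence to equilibrium}

We need one lemma, which is proved in Subsection~\ref{sec:persistence}.

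\begin{lemma}\label{lem:persistence}
If $R_\ast>1$ and $u(0)>0$, then $\inf_{t\ge0}u(t)>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\uinf=\liminf_{t\to\infty}u(t)$ and $\usup=\limsup_{t\to\infty}u(t)$. For
$t\ge\tau$, the factor $h_0$ in \eqref{Y} equals $1$, and the integral involves only
the values of $u$ on $[t-\tau,t]$. Therefore, almost surely under each $\P_{n,j}$,
\begin{equation}\label{squeeze}
e^{-\usup A}\le\liminf_{t\to\infty}Y_t\le\limsup_{t\to\infty}Y_t\le e^{-\uinf A}.
\end{equation}
Fatou's lemma under $\P^+$, applied to $Y_t$ and to $1-Y_t$, gives
\begin{equation}\label{fatou}
\usup\le F(\usup)\qquad\text{and}\qquad\uinf\ge F(\uinf).
\end{equation}
By \eqref{sign}, the first inequality forces $\usup\le z$. If $R_\ast\le1$, this
means that $\E[X(t)]\to0$, which is (ii).

Now let $R_\ast>1$ and $\P(X(0)\ge1)>0$. Lemma~\ref{lem:persistence} gives
$\uinf>0$, so the second inequality in \eqref{fatou} forces $\uinf\ge z$. Thus
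$u(t)\to z$. By \eqref{squeeze}, \eqref{FK} and dominated convergence,
\[
\sum_{k=0}^nD_n(k,j)\,\P(X(t)=k\mid\nu=n)=h_t(n,j)\longrightarrow\E_{n,j}[e^{-zA}],
\qquad0\le j\le n .
\]
The matrix $D_n$ is invertible, because its entries vanish for $k+j>n$ and are
positive for $k+j=n$. So the conditional law of $X(t)$ given $\nu=n$ converges to a
probability $p_n$ on $\{0,\dots,n\}$ which does not depend on the initial
condition. Hence $(\nu,X(t))$ converges in distribution to
$\mu_\infty(n,k)=\pi(n)p_n(k)$, which is unique since it is a limit. Finally, as
$X(t)\le\nu$ and $\E[\nu]<\infty$, we have
$\sum_{n,k}k\,\mu_\infty(n,k)=\pib z>0$. Thus $\mu_\infty\ne\pi\otimes\delta_0$.
\end{proof}

\begin{remark}\label{rem:mu}
In case (i), the right-hand side of \eqref{FPE} converges as $t\to\infty$, and its
limit must vanish because $\mu_{n,k}$ is bounded. So $\mu_\infty$ is invariant, and
$p_n$ is the stationary law of the birth and death generator $\LL_{n,z}$:
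\[
p_n(k)=p_n(0)\prod_{\ell=0}^{k-1}\frac{b_n(\ell,z)}{\gamma(\ell+1)} .
\]
An invariant law is its own limit, so $\pi\otimes\delta_0$ is the only other
invariant law with first marginal $\pi$.
\end{remark}

\subsection{Persistence of the infection}\label{sec:persistence}

\begin{proof}[Proof of Lemma~\ref{lem:persistence}]
Taking expectations in \eqref{MK} shows that the Lipschitz function $u$ satisfies
$u'\ge-\gamma u$ almost everywhere, so $u(t)\ge u(0)e^{-\gamma t}>0$. Suppose that
$\inf u=0$. For $m\ge1$, let $x_m>0$ be the minimum of $u$ on $[0,m]$, attained at a
time $t_m$. Then $x_m\to0$, and therefore $t_m\to\infty$. Since $h_0\le1$ and
$u\ge x_m$ on $[0,t_m]$, we have $Y_{t_m}\le\exp(-x_mA_{t_m})$. Hence
\[
1=\frac{u(t_m)}{x_m}\ge\E^+\Big[\frac{1-\exp(-x_mA_{t_m})}{x_m}\Big].
\]
The integrand is non-negative and tends almost surely to $A$. Fatou's lemma gives
$1\ge\E^+[A]=R_\ast$, a contradiction.
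\end{proof}

\end{document}
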